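\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Harmonic functions with vanishing gradient]{Random walks on lamplighter groups:\\ harmonic functions with vanishing gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lamplighter group, harmonic function, Harnack inequality, Chebyshev polynomial, loop measure}
\subjclass{31C05; 60B15, 60G50, 20F65}

\begin{abstract}
We construct non-constant harmonic functions whose gradient tends to zero at infinity on the lamplighter groups over $\Z^d$, $d\ge 2$. For $d=2$ this answers a question of Amir, Gerasimova and Kozma. In that case we also show that the smallest possible growth of such a function on balls of radius $R$ is $\exp\bigl((\log R)^{1/2+o(1)}\bigr)$.
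\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We begin with a description of the lamplighter graphs. Let $F$ be a non-trivial finite group with unit $e$. A \emph{configuration} is a map $\omega:\Z^d\to F$ whose support $\{y:\omega(y)\ne e\}$, the set of \emph{lit lamps}, is finite. The lamplighter group $G=F\wr\Z^d$ consists of all pairs $(\omega,x)$ of a configuration and a position $x\in\Z^d$, with the product
$$
(\omega,x)(\omega',x')=\bigl(\omega\cdot\omega'(\cdot-x),\,x+x'\bigr).
$$
Its unit is denoted $\oo$. We write $\omega\to\infty$ when $\omega$ leaves every finite set of configurations, that is, when its farthest lit lamp tends to infinity.

There are two standard Cayley graphs. In the \emph{switch-or-move} graph, a step either changes the lamp at the current position or moves that position to a neighbour in $\Z^d$. In the \emph{switch-move-switch} graph, a step moves from $x$ to a neighbour $x'$ and gives arbitrary values to the lamps at $x$ and $x'$. All our results hold for both graphs. We write $|\gamma|$ for the distance of $\gamma\in G$ from $\oo$.

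A function $h:G\to\mathbb R$ is \emph{harmonic} if its value at each vertex is the average of its values at the neighbours. We set
$$
|\nabla h|(\gamma)=\max_{\gamma'\sim\gamma}|h(\gamma')-h(\gamma)|
\quad\text{and}\quad
M_h(R)=\max_{|\gamma|\le R}|h(\gamma)|,
$$
and say that $h$ has \emph{vanishing gradient} if $|\nabla h|(\gamma)\to0$ as $|\gamma|\to\infty$.

\smallskip

Interest in these functions comes from $\ell^p$-cohomology. Gournay asked whether an amenable group can carry a non-constant harmonic function with vanishing gradient; see \cite[Question 2]{AGK}. {\sc Amir, Gerasimova and Kozma}~\cite{AGK} recently gave two examples. The first is a bounded function on $\Z_2\wr\Z^5$. The second lives on a Liouville group (all bounded harmonic functions are constant), an extension of an infinitely generated two-step nilpotent group by $\Z^2$. There, the non-commuting generators retain information on the order in which sites were visited. The same authors show that there is no example on the switch-or-move graph of a wreath product over $\Z$. In \cite[\S1.2]{AGK} they ask whether there is one on $\Z_2\wr\Z^2$.

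That group is Liouville by {\sc Kaimanovich and Vershik}~\cite{KV}, so an example has to be unbounded. Its gradient cannot lie in any $\ell^p$ with $p<\infty$, by results of Gournay; see \cite[Theorem 2]{AGK}. Without any condition on the gradient, the slowest growth of a non-constant harmonic function on $\Z_2\wr\Z^2$ is logarithmic, as shown by {\sc Benjamini, Duminil-Copin, Kozma and Yadin}~\cite{BDKY}.

\smallskip

We answer the question of \cite{AGK} affirmatively. In \S\ref{sec:Lap} we relate harmonic functions on $G$ to random walks on $\Z^d$ with killing. In \S\ref{sec:rings} we use the Harnack inequality to study these walks when the killing is confined to a few rings and spares a narrow corridor. The construction follows in \S\ref{sec:construction}.
\\[8pt]
\textsc{Theorems \ref{thm:exist} \& \ref{thm:interpolate}.} ---
{\sl Let $d\ge2$.

\emph{(I)} On $F\wr\Z^d$ there is a non-constant harmonic function $h$ with vanishing gradient such that, for large $R$,
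$$
M_h(R)\le\exp\Bigl(C\sqrt{\log R}\,(\log\log R)^2\Bigr).
$$

\emph{(II)} Such a function can be chosen to agree with any given harmonic function on any given finite set.}
\\

The task is to build a harmonic function that is $1$ at $\oo$ and becomes small as soon as some distant lamp is lit. Inspecting the lamps of one ring $\{4^j\le|x|<4^{j+1}\}$ multiplies the growth of the function by a large factor, and inspecting all rings at once makes it superlinear. However, by {\sc Nisan and Szegedy}~\cite{NS}, the conjunction of $N$ bits is uniformly approximated by a polynomial of degree about $\sqrt N$. Each monomial inspects only a few rings, and this keeps the growth subpolynomial.

In \S\ref{sec:growth} we show that in the plane the square root cannot be avoided.
\\[8pt]
\textsc{Theorem \ref{thm:lower}.} ---
{\sl Let $h$ be harmonic on $F\wr\Z^2$ with vanishing gradient. If
$$
M_h(R)\le\exp\Bigl(C\sqrt{\log R/\log\log R}\,\Bigr)
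$$
for some $C$ and arbitrarily large $R$, then $h$ is constant.}
\\

Thus, requiring the gradient to vanish raises the minimal growth from $\log R$ to $\exp\bigl((\log R)^{1/2+o(1)}\bigr)$. The proof hides distant lamps among the loops which the planar walk makes anyway, and then continues analytically in the intensity of those loops.

\section{Laplacians on lamplighter groups}\label{sec:Lap}

Throughout, $d\ge2$. On $\Z^d$, let $|x|$ be the Euclidean norm, $B(x,r)=\{y:|y-x|<r\}$ and $B(r)=B(0,r)$. The outer vertex boundary of $\Lambda\subset\Z^d$ is $\partial\Lambda$. Let $(X_k)$ be simple random walk on $\Z^d$ and $P$ its transition operator. We freely use the Harnack inequality, the difference estimate for harmonic functions, and the usual estimates of hitting probabilities for $P$; see {\sc Lawler and Limic}~\cite[\S\S6.3, 6.4]{LL}.

On functions $h(\omega,x)$, we let $P$ act in the variable $x$. We let $Sh(\omega,x)$ be the average of $h$ over the $|F|$ values of the lamp at $x$, so that $S^2=S$.

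\begin{lem}\label{lem:eq}
Set $q=0$ for the switch-move-switch graph and $q=2d/(2d+|F|)$ for the switch-or-move graph. Then $h$ is harmonic if and only if
\begin{equation}\label{eq:harm}
h=\bigl(qI+(1-q)S\bigr)Ph.
\end{equation}
\end{lem}

\begin{proof}
In the first graph, harmonicity means $h=SPSh$. Both this equation and $h=SPh$ imply $Sh=h$, so they are equivalent. In the second graph, it means $\bigl(2d\,I+|F|(I-S)\bigr)h=2d\,Ph$, and the inverse of the operator on the left is $\frac1{2d}\bigl(S+q(I-S)\bigr)$.
\end{proof}

The Markov chain behind \eqref{eq:harm} first resamples the current lamp uniformly, with probability $1-q$, and then makes a step of $(X_k)$.

\begin{dfn}
Let $A,\Lambda\subset\Z^d$. A function $u$ on $\Lambda\cup\partial\Lambda$ is an \emph{$A$-solution in $\Lambda$} if $u=P_Au$ on $\Lambda$, where $P_Au=q\,Pu$ on $A$ and $P_Au=Pu$ off $A$.
\end{dfn}

Suppose that $\Lambda$ is finite. Let $\tau$ be the exit time from $\Lambda$ and $N_A$ the number of times $k<\tau$ with $X_k\in A$. With the convention $0^0=1$, every $A$-solution in $\Lambda$ satisfies
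\begin{equation}\label{eq:FK}
u(x)=\E_x\bigl(q^{N_A}\,u(X_\tau)\bigr).
\end{equation}
In particular, an inequality between $A$-solutions that holds on $\partial\Lambda$ also holds in $\Lambda$.

Define $\chi:F\to[-1,1]$ by $\chi(e)=1$ and $\chi(f)=-1/(|F|-1)$ for $f\neq e$. For finite $A$, set $\chi_A(\omega)=\prod_{y\in A}\chi(\omega(y))$. Since $\chi$ has mean zero, \eqref{eq:harm} shows that
\begin{equation}\label{eq:sep}
\chi_A(\omega)\,u(x)\ \text{ is harmonic on $G$ whenever $u$ is an $A$-solution in $\Z^d$.}
\end{equation}

We set $p=1-1/|F|$ and $\kappa=1-p+pq<1$. By a \emph{random subset} of a finite set $V$, we mean one that contains each point independently with probability $p$. From $\mathbf 1_{\{e\}}=1-p+p\chi$ we get, for a random subset $A$ of $V$,
\begin{equation}\label{eq:query}
\E\,\chi_A(\omega)=\mathbf 1[\,\omega\text{ has no lit lamp in }V\,].
\end{equation}
This link between lamplighter walks and percolation is well known in spectral theory; see {\sc Lehner, Neuhauser and Woess}~\cite{LNW}.

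\section{Positive solutions in the presence of perforated rings}\label{sec:rings}

We call $\{x\in\Z^d:4^j\le|x|<4^{j+1}\}$ \emph{ring $j$}. Given $A$, a ring is \emph{free} if it does not meet $A$. Let $\Sigma_j$ be the set of lattice points within distance $d$ of the sphere of radius $2\cdot4^j$; it contains $\partial B(2\cdot 4^j)$. Spheres are connected because $d\ge2$. Hence there are $n_0$ and $C_H>1$, depending only on $d$, such that for $j\ge n_0$,
\begin{equation}\label{eq:Harnack}
\max_{\Sigma_j}u\le C_H\min_{\Sigma_j}u\quad\text{if $u\ge0$ is $P$-harmonic in ring $j$.}
\end{equation}
The classical oscillation argument shows that every free ring damps the influence of what lies outside it.

\begin{lem}\label{lem:contract}
There are $C$ and $\theta<1$, depending only on $d$, with the following property. Let $n_0\le n<N$, and suppose that $k\ge1$ of the rings $n,\dots,N-1$ are free. Let $u,u'\ge0$ be $A$-solutions in $B(4^N)$ with $u(x_*)=u'(x_*)=1$ for some $x_*\in B(4^n)$. Then
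$$
|u'-u|\le C\theta^k u\quad\text{on }B(4^n).
$$
\end{lem}

\begin{proof}
Let $j$ be the outermost of these free rings. By \eqref{eq:FK} and \eqref{eq:Harnack}, both functions are strictly positive on $\Sigma_j$. Let $\alpha$ and $\beta$ be the minimum and maximum of $u'/u$ there. Then $\beta\le C_H^2\alpha$, and $\alpha u\le u'\le\beta u$ in $B(2\cdot4^j)$. Evaluating at $x_*$ gives $\alpha\le1\le\beta$, so $\beta-\alpha\le C_H^2$.

Let $j'<j$ be the next free ring. The solutions $u'-\alpha u$ and $\beta u-u'$ are non-negative in $B(2\cdot4^j)$, and their sum is $(\beta-\alpha)u$. At a fixed point of $\Sigma_{j'}$, one of them is at least $(\beta-\alpha)u/2$. By \eqref{eq:Harnack}, it is at least $(\beta-\alpha)u/(2C_H^2)$ on all of $\Sigma_{j'}$, and hence in $B(2\cdot4^{j'})$. In this ball we can therefore replace $[\alpha,\beta]$ by an interval that is shorter by the factor $\theta=1-1/(2C_H^2)$. The new interval still contains $1$, and we iterate.
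\end{proof}

\begin{cor}\label{cor:psi}
Let $A$ be finite, and let $x_*$ lie in the infinite component of $\Z^d\setminus A$. There is a unique $A$-solution $\psi_A\ge0$ in $\Z^d$ with $\psi_A(x_*)=1$. It is strictly positive on that component.
\end{cor}

\begin{proof}
The $A$-solution in $B(4^N)$ with boundary values $1$ is positive at $x_*$. After normalisation, these solutions converge as $N\to\infty$ by Lemma \ref{lem:contract}. The same lemma gives uniqueness, and positivity follows from the minimum principle.
\end{proof}

We write $h_A(\omega,x)=\chi_A(\omega)\psi_A(x)$. This function is harmonic by \eqref{eq:sep}, and $h_\emptyset=1$.

We now fix a finite set $A_*$ and a point $x_*$ in the infinite component of its complement. For the existence theorem, $A_*=\emptyset$ and $x_*=0$ suffice. We group the rings into \emph{blocks}
$$
I_\ell=\{2^\ell,\dots,2^{\ell+1}-1\},\quad\text{and set}\quad D_\ell=\lceil\ell\,2^{\ell/2}\rceil,\qquad \ell\ge\ell_0.
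$$
Here $\ell_0$ is fixed and large. In particular, $D_\ell\le2^{\ell-1}$ for $\ell\ge\ell_0$, and $j_0=2^{\ell_0}-1$ satisfies $j_0\ge n_0$ and $A_*\cup\{x_*\}\subset B(4^{j_0})$. Let $\ell(x)$ be the least $\ell\ge\ell_0$ with $|x|<4^{2^{\ell+1}}$. With $\la x\ra=|x|+16$, we have
\begin{equation}\label{eq:scales}
2^{\ell(x)}\asymp\log\la x\ra\quad\text{and}\quad\sum_{k=\ell_0}^{\ell}D_k\le CD_\ell.
\end{equation}

Given a unit vector $v\in\mathbb R^d$, we remove a corridor in direction $v$ from each ring:
$$
V_j=\bigl\{x\text{ in ring }j:\ \bigl|x/|x|-v\bigr|>1/\ell\bigr\}\quad\text{for }j\in I_\ell,
\qquad V_J=\bigcup_{j\in J}V_j.
$$

\begin{dfn}
A finite set $J\subset\bigcup_{\ell\ge\ell_0}I_\ell$ is \emph{sparse} if $|J\cap I_\ell|\le D_\ell$ for all $\ell$. A set $A$ is \emph{admissible} if $A_*\subset A\subset A_*\cup V_J$ for some sparse $J$.
\end{dfn}

For admissible $A$, the point $x_*$ is joined to infinity through ring $j_0$ and the corridor, and we always normalise $\psi_A$ at $x_*$. Until the end of \S\ref{sec:construction}, constants $C,c>0$ may depend on the Cayley graph, $A_*$, $x_*$ and $\ell_0$, but not on $v$, $J$ or $A$.

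\begin{pro}\label{pro:growth}
If $A$ is admissible and $\ell=\ell(x)$, then
$$
\psi_A(x)\le\exp\bigl(C\ell^2\,2^{\ell/2}\bigr).
$$
\end{pro}

\begin{proof}
Choose a free ring $N\in I_{\ell+1}$. For $j_0\le j\le N$, let $y_j\in\Sigma_j$ be a lattice point nearest to $2\cdot4^jv$, and set $\mu_j=\psi_A(y_j)$. By \eqref{eq:FK} and \eqref{eq:Harnack}, we have $\psi_A(x)\le C_H\mu_N$ and $\mu_{j_0}\le C$.

Suppose that $j+1\in I_k$. The neighbourhood of width $c\,4^j/k$ of the segment from $y_j$ to $y_{j+1}$ does not meet $A$. A Harnack chain of at most $Ck$ balls gives
\begin{equation}\label{eq:chain}
\mu_{j+1}\le e^{C\ell}\mu_j,\qquad j_0\le j<N.
\end{equation}

Next, suppose that all the rings $a,\dots,b$ are free, where $j_0\le a<b\le N$. Starting at $y_a$, the walk leaves $B(2\cdot4^b)$ before entering $B(4^a)$ with probability at least $c/(b-a)$. By \eqref{eq:FK} and \eqref{eq:Harnack},
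\begin{equation}\label{eq:run}
\mu_b\le C(b-a)\mu_a\le e^{C\ell}\mu_a.
\end{equation}

At most $CD_\ell$ of the rings $j_0,\dots,N$ are not free. Hence we get from $j_0$ to $N$ with at most $CD_\ell$ applications of \eqref{eq:chain} and \eqref{eq:run}.
\end{proof}

A single function $h_A$ may have a large gradient near an isolated point of $A$. This effect disappears when we average over $A$.

\begin{pro}\label{pro:gradient}
Let $J$ be sparse, and let $A$ be the union of $A_*$ and a random subset of $V_J$. For all neighbours $(\omega,x)\sim(\omega',x')$ in $G$,
$$
\E\,\bigl|h_A(\omega,x)-h_A(\omega',x')\bigr|\le C\la x\ra^{-c}.
$$
\end{pro}

\begin{proof}
By Proposition \ref{pro:growth}, we may assume that $r=|x|$ is large. That proposition and \eqref{eq:scales} give a deterministic bound $K=r^{o(1)}$ for $\psi_A$ on $B(x,2\sqrt r)$. Note that $|x-x'|\le1$, and that $\omega=\omega'$ outside $\{x,x'\}$.

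\smallskip\noindent
\emph{Case 1. The distance from $x$ to $V_J$ exceeds $r^{1/4}$.} Then $\chi_A(\omega)=\chi_A(\omega')$, and $\psi_A$ is $P$-harmonic in $B(x,r^{1/4})$. The difference estimate gives the bound $CKr^{-1/4}$.

\smallskip\noindent
\emph{Case 2. There are $j\in J$ and $z\in V_j$ with $|z-x|\le r^{1/4}$.} We show that both terms are small. Let $y\in\{x,x'\}$, and let $W$ be the set of points visited by the walk before it leaves $B(z,\sqrt r)$. By \eqref{eq:FK}, $\psi_A(y)\le K\,\E_y\,q^{|W\cap A|}$. Averaging over $A$,
$$
\E\,\psi_A(y)\le K\,\E_y\,\kappa^{|W\cap V_j|}.
$$

The region of $\mathbb R^d$ that defines $V_j$ is a spherical shell minus a narrow convex cone with vertex $0$. Each of its points is the vertex of a solid cone that is contained in it and has fixed opening angle and height $c\,4^j\asymp r$. Let $s$ be a power of $4$ between $4r^{1/4}$ and $\sqrt r/4$. Then $V_j$ contains a lattice ball of radius $cs$ inside $B(z,3s)\setminus B(z,2s)$.

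After its first exit from $B(z,s)$, the walk hits this ball before leaving $B(z,4s)$ with probability at least $c$, whatever its past. The balls are disjoint, and there are at least $c\log r$ values of $s$. By the strong Markov property,
$$
\E_y\,\kappa^{|W\cap V_j|}\le\bigl(1-c(1-\kappa)\bigr)^{c\log r},
$$
which is a negative power of $r$.
\end{proof}

\section{Construction of harmonic functions with vanishing gradient}\label{sec:construction}

Let $z_j(\omega)=1$ if $\omega$ has no lit lamp in $V_j$, and $z_j(\omega)=0$ otherwise. Set $z_J=\prod_{j\in J}z_j$. The following is the Chebyshev approximation of \cite{NS}, together with a bound on its coefficients.

\begin{lem}\label{lem:cheb}
For $\ell\ge\ell_0$ there are real numbers $c_{\ell,J}$, indexed by the sets $J\subset I_\ell$ with $|J|\le D_\ell$ and independent of $v$, such that $\sum_J|c_{\ell,J}|\le7^{D_\ell}$ and the function $Q_\ell=\sum_Jc_{\ell,J}\,z_J$ satisfies
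$$
Q_\ell(\omega)=1\ \text{ if }z_{I_\ell}(\omega)=1,\qquad|Q_\ell(\omega)|\le2e^{-\ell}\ \text{ otherwise.}
$$
\end{lem}

\begin{proof}
Write $N=2^\ell$ and $D=D_\ell$, and let $T_D$ be the Chebyshev polynomial. Set
$$
Q_\ell=\frac{T_D(\xi)}{T_D(1+2/N)},\quad\text{where}\quad \xi=\frac2N\Bigl(1+\sum_{j\in I_\ell}z_j\Bigr)-1.
$$
If all $z_j$ equal $1$, then $\xi=1+2/N$. Otherwise $\xi\in[-1,1]$, so that $|T_D(\xi)|\le1$. Furthermore,
$$
T_D(1+2/N)\ge\tfrac12\bigl(1+2/\sqrt N\bigr)^D\ge\tfrac12e^{D/\sqrt N}\ge\tfrac12e^\ell.
$$
We expand using $z_j^2=z_j$. The sum $\|\cdot\|$ of the absolute values of the coefficients is submultiplicative, and $\|\xi\|\le3$. The recursion $T_{k+1}(\xi)=2\xi T_k(\xi)-T_{k-1}(\xi)$ yields $\|T_k(\xi)\|\le7^k$.
\end{proof}

\begin{dfn}\label{def:H}
Let $\mathcal H$ be the space of harmonic functions $h$ on $G$ with the following properties, where $C,c>0$ may depend on $h$.
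\begin{itemize}
\item[(a)] $|h(\omega,x)|\le\exp\bigl(C\sqrt{\log\la x\ra}\,(\log\log\la x\ra)^2\bigr)$ for all $(\omega,x)$.
\item[(b)] $|\nabla h|(\omega,x)\le C\la x\ra^{-c}$ for all $(\omega,x)$.
\item[(c)] For each $x$, we have $h(\omega,x)\to0$ as $\omega\to\infty$.
\end{itemize}
\end{dfn}

Every $h\in\mathcal H$ has vanishing gradient. Indeed, (b) takes care of all but finitely many positions $x$, and (c), applied at those positions and their neighbours, takes care of the rest.

\begin{pro}\label{pro:main}
For every finite $A_*\subset\Z^d$, the function $h_{A_*}$ is a pointwise limit of functions in $\mathcal H$.
\end{pro}

\begin{proof}
We choose $\ell_1>\ell_0$ and use only the blocks from $\ell_1$ onwards. That is, for $\ell<\ell_1$ we redefine $Q_\ell=1$, with $c_{\ell,\emptyset}=1$ as the only non-zero coefficient. The constants below do not depend on $\ell_1$.

\smallskip\noindent
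\emph{Step 1. Finite approximations.} Fix $v$ and $L\ge\ell_0$. For a sparse set $J\subset I_{\ell_0}\cup\dots\cup I_L$, put $c_J=\prod_{\ell=\ell_0}^Lc_{\ell,J\cap I_\ell}$. Let $\E_J$ denote expectation when $A$ is the union of $A_*$ and a random subset of $V_J$. Define
$$
H_L=\sum_Jc_J\,\E_J\,h_A,\qquad\text{and note that}\quad\sum_J|c_J|\le e^{CD_L}.
$$
This is a finite linear combination of harmonic functions. For $L<\ell_1$ we have $H_L=h_{A_*}$.

Let $L\ge\ell(x)+2$ and $A'=A\cap B(4^{2^L})$. Under $\E_J$, the sets $A'$ and $A\setminus A'$ are independent. Thus \eqref{eq:query} gives
$$
H_L(\omega,x)-Q_L(\omega)H_{L-1}(\omega,x)=\sum_Jc_J\,\E_J\Bigl(\chi_A(\omega)\bigl(\psi_A(x)-\psi_{A'}(x)\bigr)\Bigr).
$$
Both $\psi_A$ and $\psi_{A'}$ are $A'$-solutions in $B(4^{2^L})$. The points $x$ and $x_*$ lie in $B(4^{2^{L-1}})$, and at least $2^{L-2}$ rings of $I_{L-1}$ are free. By Lemma \ref{lem:contract} and Proposition \ref{pro:growth}, the last display is bounded in absolute value by
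$$
C\,\theta^{2^{L-2}}\exp\bigl(CL^22^{L/2}\bigr)\le Ce^{-c\,2^L}.
$$
Since $|Q_k|\le1$, summation yields, uniformly in $\omega$,
\begin{equation}\label{eq:tele}
\Bigl|H_{L'}(\omega,x)-H_L(\omega,x)\prod_{L<k\le L'}Q_k(\omega)\Bigr|\le Ce^{-c\,2^L}
\quad\text{for }L'\ge L\ge\ell(x)+1.
\end{equation}
For fixed $\omega$ we have $Q_k(\omega)=1$ for all large $k$. Therefore $H_L$ converges pointwise to a harmonic function $H_\infty$, and \eqref{eq:tele} also holds for $L'=\infty$.

\smallskip\noindent
\emph{Step 2. Growth.} Let $\ell=\ell(x)$. We combine Proposition \ref{pro:growth} with \eqref{eq:tele} for $L=\ell+1$ and obtain
\begin{equation}\label{eq:size}
|H_{L'}(\omega,x)|\le\exp\bigl(C\ell^22^{\ell/2}\bigr)\quad\text{for }\ell+1\le L'\le\infty.
\end{equation}
By \eqref{eq:scales}, $H_\infty$ satisfies (a).

\smallskip\noindent
\emph{Step 3. Gradient.} Let $(\omega,x)\sim(\omega',x')$ and $L=\ell(x)+2$. Then \eqref{eq:tele} applies at both points, and $Q_k(\omega)=Q_k(\omega')$ for $k>L$. By Proposition \ref{pro:gradient},
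$$
|H_\infty(\omega,x)-H_\infty(\omega',x')|\le Ce^{CD_L}\la x\ra^{-c}+Ce^{-c\,2^L}.
$$
Since $2^L\asymp\log\la x\ra$ and $D_L=o(2^L)$, this gives (b).

\smallskip\noindent
\emph{Step 4. Averaging over the corridor.} The function $H_\infty$ ignores the lamps in the corridor. To remedy this, we set
$$
h=\int H_\infty\,dv,
$$
where $dv$ is the uniform probability measure on the unit sphere. Each $H_L$ is a simple function of $v$, so the integrand is measurable. All our bounds are uniform in $v$. Hence $h$ is harmonic and satisfies (a) and (b).

Fix $x$, and suppose that $\omega$ has a lit lamp $y$ with $k=\ell(y)\ge\max\{\ell_1,\ell(x)+2\}$. The set of $v$ with $\bigl|v-y/|y|\bigr|\le1/k$ has measure at most $C/k$. For every other $v$ we have $y\in V_{I_k}$, so that $|Q_k(\omega)|\le2e^{-k}$. Now \eqref{eq:tele} with $L=k-1$, together with \eqref{eq:size}, gives
$$
|h(\omega,x)|\le C_x\int|Q_k(\omega)|\,dv+Ce^{-c\,2^{k-1}}\le C_x'/k.
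$$
This proves (c), so $h\in\mathcal H$.

Finally, fix $(\omega,x)$ and let $\ell_1\to\infty$. Then \eqref{eq:tele} with $L=\ell_1-1$ shows that $h(\omega,x)\to h_{A_*}(\omega,x)$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $d\ge2$. The space $\mathcal H$ is non-zero. Each non-zero $h\in\mathcal H$ is a non-constant harmonic function on $F\wr\Z^d$ with vanishing gradient, and for large $R$,
$$
M_h(R)\le\exp\Bigl(C\sqrt{\log R}\,(\log\log R)^2\Bigr).
$$
\end{thm}

\begin{proof}
By Proposition \ref{pro:main}, the function $h_\emptyset=1$ is a limit of elements of $\mathcal H$, so $\mathcal H\ne\{0\}$. By (c), the only constant in $\mathcal H$ is $0$. The bound on $M_h$ follows from (a), because $|x|\le|(\omega,x)|$.
\end{proof}

In fact, a vanishing gradient imposes no local restriction on a harmonic function.

\begin{thm}\label{thm:interpolate}
Let $d\ge2$, let $u$ be harmonic on $F\wr\Z^d$, and let $E$ be a finite subset of the group. Then $u$ agrees on $E$ with a non-zero function in $\mathcal H$.
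\end{thm}

\begin{proof}
Suppose first that $u$ does not vanish identically on $E$. The space $\mathcal H|_E$ of restrictions is finite-dimensional, hence closed. Also, $\mathcal H$ is invariant under left translation by $(a,0)$ for any configuration $a$. By Proposition \ref{pro:main}, $\mathcal H|_E$ therefore contains the restriction of
\begin{equation}\label{eq:gens}
(\omega,x)\mapsto\chi_A(a\omega)\,\psi_A(x)
\end{equation}
for every $a$ and every finite $A$.

Let $\Lambda$ be a cube that contains the positions and lit lamps of all elements of $E$. The translates of $\chi$ span the functions on $F$ with mean zero. Thus the functions on $F^\Lambda$ have a basis of the form $\chi_{A_i}(a_i\,\cdot)$, where $A_i\subset\Lambda$ and $a_i\in F^\Lambda$. For $\omega$ supported in $\Lambda$, write
$$
u(\omega,x)=\sum_i\chi_{A_i}(a_i\omega)\,u_i(x).
$$
By \eqref{eq:harm}, $u_i$ is an $A_i$-solution in $\Lambda$. If $A\cap\Lambda=A_i$, then $\chi_A(a_i\omega)=\chi_{A_i}(a_i\omega)$ for these $\omega$. In view of \eqref{eq:gens}, it suffices to write $u_i$ on $\Lambda$ as a linear combination of functions $\psi_A$ with $A\cap\Lambda=A_i$.

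Let $A=A_i\cup\{z\}$ with $z$ far from $\Lambda$. Since $A\ne\emptyset$, the Green kernel $\mathbf g=\sum_kP_A^k$ is finite. The finitely supported function $w=u_i\mathbf 1_{\Lambda\cup\partial\Lambda}$ equals $\mathbf g(w-P_Aw)$. It is thus a linear combination of the functions $\mathbf g(\cdot,y)$, where $y$ has graph distance $1$ or $2$ from $\Lambda$. For such $y$,
$$
(I-P_A)\psi_{A\cup\{y\}}=-b\,\mathbf 1_{\{y\}},\quad\text{where}\quad b=(1-q)\,P\psi_{A\cup\{y\}}(y).
$$
We have $b>0$, because $y$ has a neighbour in the infinite component of the complement of $A\cup\{y\}$. Now $\psi_{A\cup\{y\}}+b\,\mathbf g(\cdot,y)$ is a non-negative $A$-solution in $\Z^d$, and hence a multiple of $\psi_A$ by Corollary \ref{cor:psi}. So $\mathbf g(\cdot,y)$ is a combination of $\psi_A$ and $\psi_{A\cup\{y\}}$, as required.

The functions $h_A$ span a space of infinite dimension, so that $\dim\mathcal H=\infty$ by Proposition \ref{pro:main}. This settles the remaining case $u|_E=0$.
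\end{proof}

\section{Minimal growth and the loops of the planar walk}\label{sec:growth}

In this section $d=2$, and $n$ is a large integer. Consider the discrete circles
$$
\Gamma_j=\{x\in\Z^2:4^j\le|x|<4^j+1\},\qquad n\le j\le2n.
$$
We start $(X_k)$ at $0$ and stop it at the hitting time $\tau$ of $\Gamma_{2n}$. Let $\sigma(0)$ be the hitting time of $\Gamma_n$. Let $\sigma(i+1)$ be the first time after $\sigma(i)$ at which the walk is on a different one of these circles. We write $X_{\sigma(i)}\in\Gamma_{Y_i}$. Then $(Y_i)$ moves by steps $\pm1$ from $n$ to $2n$. For $n\le j<2n$, let $Z_j\ge1$ be the number of its steps from $j$ to $j+1$.

The next lemma combines the branching structure of upcrossings, see {\sc Knight}~\cite{Kn}, with Khas'minski\u\i's expansion.

\begin{lem}\label{lem:moment}
There is $c_1>0$ such that for all large $n$,
$$
\E\exp\Bigl(\frac{c_1}{\log^2n}\sum_{j=n}^{2n-1}\frac1{Z_j}\Bigr)\le3.
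$$
\end{lem}

\begin{proof}
Suppose first that $(Y_i)$ is simple random walk, reflected at $n$. Then $Z_{2n-1}=1$. The number $Z_{j-1}-1$ counts the downward steps from $j$ before the $Z_j$-th upward step from $j$. Given $Z_j,\dots,Z_{2n-1}$, it is a sum of $Z_j$ independent geometric variables with mean $1$. Thus $\zeta_k=Z_{2n-1-k}$ is a homogeneous, stochastically monotone Markov chain that starts at its smallest state $1$.

By gambler's ruin, $\zeta_k$ is geometric on $\{1,2,\dots\}$ with mean $k+1$. Therefore, for $k\ge1$,
$$
\E\bigl(1/\zeta_{i+k}\mid\zeta_0,\dots,\zeta_i\bigr)\le\E(1/\zeta_k)=\frac{\log(k+1)}k.
$$
Let $a_n=1+\sum_{k=1}^n\log(k+1)/k\le C\log^2n$ and $\beta=1/(4a_n)$. Expanding the product and conditioning successively,
$$
\E\exp\Bigl(\beta\sum_k1/\zeta_k\Bigr)\le\E\prod_k(1+2\beta/\zeta_k)\le\sum_{s\ge0}(2\beta a_n)^s=2.
$$

We now return to the actual process. The potential kernel of $P$ equals $\frac2\pi\log|x|+\text{const}+O(|x|^{-2})$, see \cite[\S4.4]{LL}. Hence from any level $j\in(n,2n)$, and given the whole past, $(Y_i)$ moves up with probability $\frac12+O(4^{-n})$. The reflected simple random walk needs $n^2$ steps on average to reach $2n$. So the two processes can be coupled to coincide outside an event of probability $O(n^24^{-n})$. On that event the exponential is at most $e^{n/4}$, and its contribution tends to $0$.
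\end{proof}

A \emph{loop} is a lattice path $\lambda=(\lambda_0,\dots,\lambda_k)$ with $k\ge1$ and $\lambda_k=\lambda_0$. Its mass is $\mathbf m(\lambda)=4^{-k}/k$; this is the loop measure of {\sc Lawler and Trujillo Ferreras}~\cite{LT}. The \emph{occupation field} of a path or loop counts its visits to each site, the final point being excluded. For a family of loops, we add their occupation fields.

Let $\mathcal L_j$ be the set of loops in $\{2\cdot4^j\le|x|\le3\cdot4^j\}$ whose trace contains a circuit around $0$. Such a loop meets every lattice path from $\Gamma_j$ to $\Gamma_{j+1}$. The mass $m_j=\mathbf m(\mathcal L_j)$ is finite, since these loops stay in a finite set.

\begin{lem}\label{lem:mass}
There is $c_0>0$ such that $m_j\ge c_0$ for all large $j$.
\end{lem}

\begin{proof}
Let $r=4^j$ and $2.4\,r\le|x|\le2.6\,r$. By the invariance principle, with probability at least $c$ the first $r^2$ steps of the walk from $x$ stay in $\{2r\le|y|\le3r\}$, trace a circuit around $0$, and end in $B(x,r/10)$. From any point of that ball, the expected number of visits to $x$ within $r^2$ steps and before leaving $B(x,r/3)$ is at least $c$. This is the standard near-diagonal lower bound for the killed walk, summed over time.

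Therefore the sum of $4^{-k}$ over the loops in $\mathcal L_j$ with $\lambda_0=x$ and length $k\le2r^2$ is at least $c^2$. We divide by $2r^2$ and sum over the at least $cr^2$ choices of $x$.
\end{proof}

Let $N_X$ be the occupation field of $(X_0,\dots,X_\tau)$. Let $\mathcal F$ be the $\sigma$-algebra generated by the path up to time $\sigma(0)$ and the chronological loop erasures of the pieces $(X_{\sigma(i)},\dots,X_{\sigma(i+1)})$. Then $X_\tau$ and all $Z_j$ are $\mathcal F$-measurable.

\begin{lem}\label{lem:soup}
Given $\mathcal F$, the field $N_X$ is distributed as a sum $N'+\sum_{j=n}^{2n-1}N^{(j)}$ of independent non-negative fields, where $N^{(j)}$ is the occupation field of a Poisson process on $\mathcal L_j$ with intensity $Z_j\,\mathbf m$.
\end{lem}

\begin{proof}
We use the classical relation between erased loops and the loop measure \cite[\S\S9.3--9.5]{LL}. Stop a walk at its exit time $T$ from a finite set $\Omega$, and let $\eta=(\eta_0,\dots,\eta_k)$ be a possible value of its loop erasure $\mathrm{LE}$. Then for any $u:\Omega\to(0,1]$,
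\begin{equation}\label{eq:LE}
\E_{\eta_0}\Bigl(\prod_{i<T}u(X_i)\,;\ \mathrm{LE}=\eta\Bigr)
=\prod_{i<k}\frac{u(\eta_i)}4\cdot
\exp\Bigl(\sum_{\lambda\subset\Omega,\ \lambda\cap\eta\ne\emptyset}\mathbf m(\lambda)\,u^\lambda\Bigr),
\end{equation}
where $u^\lambda$ is the product of $u$ along $\lambda$, the final point being excluded.

Indeed, let $\mathbf Q_\Omega$ be the matrix $u(x)P(x,y)$ restricted to $\Omega$. Decomposing the path at its last visits to $\eta_0,\dots,\eta_{k-1}$ gives the first product on the right, times a product of diagonal Green function values. By Cramer's rule the latter telescopes to $\det(I-\mathbf Q_{\Omega\setminus\eta})/\det(I-\mathbf Q_\Omega)$. Now \eqref{eq:LE} follows from $-\log\det(I-\mathbf Q)=\sum_s\operatorname{tr}(\mathbf Q^s)/s$.

We divide \eqref{eq:LE} by its value at $u=1$. This shows that, given $\mathrm{LE}=\eta$, the occupation field is that of $\eta$ plus that of a Poisson process with intensity $\mathbf m$ on the loops in $\Omega$ that meet $\eta$.

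Given $\mathcal F$, our pieces are independent. A piece that starts on $\Gamma_j$ is a walk stopped on leaving the region $\Omega$ between $\Gamma_{j-1}$ and $\Gamma_{j+1}$, or $\Omega=B(4^{n+1})$ when $j=n$. If it ends on $\Gamma_{j+1}$, then \emph{every} loop in $\mathcal L_j$ lies in $\Omega$ and meets its loop erasure. From each of these $Z_j$ pieces we split off the part of the Poisson process that lies in $\mathcal L_j$. What remains forms $N'$.
\end{proof}

The lemma allows us to regard extra loops as a change of parameter in a Poisson law, and this dependence is analytic.

\begin{pro}\label{pro:analytic}
There is $c_2>0$ such that the following holds for large $n$. Let $g$ be harmonic on $F\wr\Z^2$ with $g(\oo)=1$. Let $K_n$ be the maximum of $|g(\omega,x)|$ over all pairs whose position and lit lamps lie in $B(4^{2n}+1)$, and let
$$
\varepsilon_n=\sup\bigl\{|g(\omega,0)|:\omega\text{ has a lit lamp outside }B(4^n)\bigr\}.
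$$
Then there is an entire function $f$ with $f(0)=1$ and
\begin{align}
|f(t)|&\le e^{-nt}+\kappa^{4^n}+\varepsilon_n&&\text{for real }t\ge0,\label{eq:real}\\
|f(t)|&\le3K_n&&\text{for }|t|\le c_2/\log n.\label{eq:disc}
\end{align}
\end{pro}

\begin{proof}
For a finitely supported field $N:\Z^2\to\{0,1,\dots\}$, we define a random configuration $\omega[N]$ with independent lamps. The lamp at $y$ is left at $e$ with probability $q^{N(y)}$, and is otherwise resampled uniformly. If $N(y)\ge1$, it ends up unlit with probability at most $\kappa$.

For $t\ge0$, let $N_t$ be the occupation field of independent Poisson processes on $\mathcal L_n,\dots,\mathcal L_{2n-1}$ with intensities $t\,\mathbf m/m_j$. Set
$$
f(t)=\E\,g\bigl(\omega[N_t],0\bigr).
$$
Then $f(0)=1$. With probability $e^{-nt}$ there is no loop. Otherwise the loops cover at least $4^n$ sites, all outside $B(4^n)$, and the conditional probability that no lamp is lit is at most $\kappa^{4^n}$. This proves \eqref{eq:real}.

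Now run the Markov chain of \eqref{eq:harm} from $(\omega[N_t],0)$ until time $\tau$. It stays in a finite set, so that optional stopping gives
$$
f(t)=\E\,g\bigl(\omega[N_t+N_X],X_\tau\bigr).
$$
We apply Lemma \ref{lem:soup} and merge the two Poisson processes on each $\mathcal L_j$. Given $\mathcal F$, the number $k_j$ of loops in the merged process is Poisson with mean $b_j+t$, where $b_j=m_jZ_j$. Given these numbers, the loops are independent with laws $\mathbf m/m_j$, which do not involve $t$. Therefore
$$
f(t)=\E\sum_{\mathbf k}\Psi(\mathbf k)\prod_{j=n}^{2n-1}e^{-(b_j+t)}\frac{(b_j+t)^{k_j}}{k_j!},
$$
where $\Psi(\mathbf k)$ is $\mathcal F$-measurable, does not depend on $t$, and satisfies $|\Psi(\mathbf k)|\le K_n$.

For $b>0$ and complex $t$, we have $|b+t|\le b+\operatorname{Re}t+|t|^2/(2b)$. Thus the last formula defines an entire function, and by Lemma \ref{lem:mass},
$$
|f(t)|\le K_n\,\E\exp\sum_j\bigl(|b_j+t|-b_j-\operatorname{Re}t\bigr)
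\le K_n\,\E\exp\Bigl(\frac{|t|^2}{2c_0}\sum_j\frac1{Z_j}\Bigr).
$$
Lemma \ref{lem:moment} gives \eqref{eq:disc} with $c_2=\sqrt{2c_0c_1}$.
\end{proof}

We conclude with the two-constants theorem. For similar uses of analytic continuation, compare with {\sc Borwein and Erd\'elyi}~\cite{BE} and {\sc Polyanskiy, Suresh and Wu}~\cite{PSW}.

\begin{thm}\label{thm:lower}
Let $h$ be harmonic on $F\wr\Z^2$ with vanishing gradient. If
$$
M_h(R)\le\exp\Bigl(C\sqrt{\log R/\log\log R}\,\Bigr)
$$
for some $C$ and arbitrarily large $R$, then $h$ is constant.
\end{thm}

\begin{proof}
We claim that $h(a,0)=h(\oo)$ for every configuration $a$. Suppose not, and let
$$
g(\omega,x)=\frac{h(a\omega,x)-h(\omega,x)}{h(a,0)-h(\oo)}.
$$
This function is harmonic by invariance under left translations, and $g(\oo)=1$. The configurations $a\omega$ and $\omega$ differ only on the support of $a$. Hence the distance between $(a\omega,0)$ and $(\omega,0)$ is bounded uniformly in $\omega$. Since $h$ has vanishing gradient, $\varepsilon_n\to0$ in Proposition \ref{pro:analytic}.

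The elements in the definition of $K_n$, and their translates by $(a,0)$, have length at most $4^{5n}$ for large $n$. Taking $n=\lfloor\frac15\log_4R\rfloor$, we find $C_1$ such that
\begin{equation}\label{eq:Kn}
\log(3K_n)\le C_1\sqrt{n/\log n}\quad\text{for infinitely many }n.
\end{equation}

Fix $s\ge1$, and put $\delta=s/n$ and $\rho=c_2/\log n$. For large $n$, \eqref{eq:real} gives $|f|\le2e^{-s}$ on the segment $[\delta,\rho]$. Consider the disc $\{|t|<\rho\}$ slit along this segment. Seen from $0$, the circle has harmonic measure $\frac4\pi\arctan\sqrt{\delta/\rho}\le2\sqrt{\delta/\rho}$. Since $\log|f|$ is subharmonic, \eqref{eq:disc} yields
$$
0=\log|f(0)|\le\log2-s+2\sqrt{\frac{s\log n}{c_2\,n}}\,\bigl(\log(3K_n)+s\bigr).
$$
Letting $n\to\infty$ along the sequence of \eqref{eq:Kn}, we obtain $s\le\log2+2C_1\sqrt{s/c_2}$. This is false for large $s$, which proves the claim.

Every left translate of $h$ satisfies the assumptions of the theorem. Applying the claim to these translates shows that $h(\omega,x)$ does not depend on $\omega$. For neighbours $x,x'\in\Z^2$, the difference $h(\omega,x)-h(\omega,x')$ is then independent of $\omega$ and tends to $0$ as $\omega\to\infty$. So it is $0$, and $h$ is constant.
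\end{proof}

Theorems \ref{thm:exist} and \ref{thm:lower} together determine the growth exponent.

\begin{cor}
Every non-constant harmonic function $h$ on $F\wr\Z^2$ with vanishing gradient satisfies $M_h(R)\ge\exp\bigl((\log R)^{1/2-o(1)}\bigr)$. Every non-zero $h\in\mathcal H$ satisfies $M_h(R)=\exp\bigl((\log R)^{1/2+o(1)}\bigr)$.
\end{cor}

{\bf Outlook.} Our two bounds for $\log M_h(R)$ differ by a power of $\log\log R$, and we do not know the exact order. We have also treated only the two standard generating sets. For a general one, the operators that replace $P_A$ need not preserve positivity, so that \S\ref{sec:rings} would require a substitute for the comparison principle. Finally, the construction relies on coefficients of both signs. It leaves open whether $\Z_2\wr\Z^2$ carries a non-constant \emph{positive} harmonic function with vanishing gradient.

\begin{thebibliography}{99}

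\bibitem{AGK} G. Amir, M. Gerasimova and G. Kozma, \emph{Harmonic functions with gradient going to zero}, arXiv:2612.29557 (2026).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, \emph{Minimal growth harmonic functions on lamplighter groups}, New York J. Math. \textbf{23} (2017), 833--858.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Littlewood-type problems on subarcs of the unit circle}, Indiana Univ. Math. J. \textbf{46} (1997), 1323--1346.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Kn} F. B. Knight, \emph{Random walks and a sojourn density process of Brownian motion}, Trans. Amer. Math. Soc. \textbf{109} (1963), 56--86.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

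\bibitem{LT} G. F. Lawler and J. A. Trujillo Ferreras, \emph{Random walk loop soup}, Trans. Amer. Math. Soc. \textbf{359} (2007), 767--787.

\bibitem{LNW} F. Lehner, M. Neuhauser and W. Woess, \emph{On the spectrum of lamplighter groups and percolation clusters}, Math. Ann. \textbf{342} (2008), 69--89.

\bibitem{NS} N. Nisan and M. Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity \textbf{4} (1994), 301--313.

\bibitem{PSW} Y. Polyanskiy, A. T. Suresh and Y. Wu, \emph{Sample complexity of population recovery}, Proceedings of the Conference on Learning Theory, 2017.

\end{thebibliography}

\end{document}
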